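\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ECL}{E_{\mathrm{CL}}}

\begin{document}

\title[The Cœuré--Loeb example is open in a Stein space]{A short proof that the Cœuré--Loeb example is open in a Stein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cœuré--Loeb example is a counterexample to the Serre problem whose fiber is a bounded Stein domain. Preda recently showed that it is the complement of an analytic set in a Stein space. We give a short proof in which the embedding is written down by multiplying the coefficients of a Laurent series by a logarithm. No resolution of singularities, direct image theorem or torsor class is needed. By a separate short argument, we also recover Preda's general criterion for principal additive bundles, without its assumptions on dimension and normality.
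\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On an open subset of a Stein space, global holomorphic functions separate points and give local coordinates. The open immersion problem asks for the converse. Col\c toiu and Joi\c ta \cite{CJ} showed that it fails for locally reducible spaces, which left open the case of manifolds.

One test case was the manifold $\ECL$ of Cœuré and Loeb \cite{CL}. It is a fiber bundle over $\C^*$ whose fiber is a bounded Stein domain, and it is not Stein. Its holomorphic functions separate points and give local coordinates \cite[p.~499]{Siu}, but it has no Stein envelope of holomorphy \cite{Z01}. Col\c toiu \cite[Problem~7]{Col} asked whether it is open in some Stein space. Preda \cite[Theorem~3.2]{Pre} proved that it is, and that the complement can be taken analytic. Kusakabe and Ohsawa \cite{KO}, in their work on the Levi problem, then refined the ambient space to a normal Stein threefold with one singular point. We neither use nor reprove that refinement.

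The purpose of this note is to simplify the proof of Preda's theorem. Like him, we regard $\ECL$ as a $\C$-bundle over a punctured Stein surface. He extends the bundle over a resolution of the puncture. He then uses the Leray sequence and Grauert's direct image theorem to find functions which annihilate its class, and builds the embedding from \v Cech cochains. We replace these steps by one explicit series, formula \eqref{eq:h}. It maps the fibers of the bundle to affine lines in $\C^3$, and the equation of these lines defines the Stein space.

Section~\ref{sec:prelim} describes the example and states the classical results that we use. Section~\ref{sec:main} proves the main theorem. It also contains an independent short proof of the general criterion \cite[Theorem~3.1]{Pre}, and closes with a remark on other monodromy matrices.

\section{Preliminaries}\label{sec:prelim}

All complex spaces are reduced and second countable. We use the following textbook facts; see \cite{GRs,GRc} for the first two.
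\begin{enumerate}
\item[(a)] If $Y$ is Stein, then so is every closed analytic subset of $Y\times\C^r$, and functions in $\OO(Y)$ take arbitrary prescribed values on any closed discrete set.
\item[(b)] On a normal surface, holomorphic functions extend across isolated points.
\item[(c)] A holomorphic function on a Reinhardt domain in $(\C^*)^2$ has a unique Laurent expansion. It converges normally, and so do its termwise derivatives.
\end{enumerate}

\subsection{The example}

Let $\omega=(1+\sqrt5)/2$ and $\omega'=(1-\sqrt5)/2$ be the roots of $t^2=t+1$, and put $\lambda=\omega^2$. The matrix $A=\bigl(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\bigr)$ defines the automorphism $F(u,v)=(uv,uv^2)$ of $(\C^*)^2$. The functions
\[
\eta_1=-\log|u|-\omega\log|v|,\qquad \eta_2=-\log|u|-\omega'\log|v|
\]
satisfy $\eta_1\circ F=\lambda\eta_1$ and $\eta_2\circ F=\lambda^{-1}\eta_2$. So $F$ generates a free and properly discontinuous $\Z$-action on the Reinhardt domain $R=\{\eta_1>0,\ \eta_2>0\}$. The Cœuré--Loeb example is
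\[
\ECL=(R\times\C)/\Z,\qquad\text{where the generator acts by }(x,z)\mapsto(F(x),z+1).
\]
The choice of signs of $\eta_1,\eta_2$ in the definition of $R$ does not matter. Indeed, $(u,v,z)\mapsto(v,u^{-1},-z)$ conjugates the generator to its inverse and permutes the four choices cyclically.

\subsection{The cusp}

Put $Y^*=R/\Z$. Write $(u,v)=(e^{2\pi is},e^{2\pi it})$ and $(w_1,w_2)=(s+\omega t,\,s+\omega't)$, so that $\eta_i=2\pi\operatorname{Im}w_i$. In these coordinates $Y^*$ is the quotient of the product of two upper half-planes by the translations $(j+k\omega,\,j+k\omega')$, $j,k\in\Z$, and by $(w_1,w_2)\mapsto(\lambda w_1,\lambda^{-1}w_2)$. It is therefore a punctured Hilbert modular cusp, and the following classical result applies.

\begin{proposition}[{\cite[\S2]{Hir}, \cite[p.~307]{Pin}}]\label{prop:cusp}
Add a point $a$ to $Y^*$, with the sets $\{a\}\cup\{\eta_1\eta_2>c\}$, $c>0$, as a basis of neighborhoods. The complex structure of $Y^*$ extends to $Y=Y^*\cup\{a\}$ and makes it a normal Stein surface.
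\end{proposition}

The same surface is used in \cite{Pre}. Its normal complex structure is described in \cite[\S2]{Hir}. We recall why it is Stein, using, as in \cite[Section~5]{KO}, Narasimhan's theorem \cite{Nar}: a complex space with a continuous strictly plurisubharmonic exhaustion function is Stein.

The function $\sigma=-\log\eta_1-\log\eta_2$ is $F$-invariant and has positive definite Hessian in $(\log|u|,\log|v|)$. So it is strictly plurisubharmonic on $Y^*$. It tends to $-\infty$ at $a$, and the sets $\{a\}\cup\{\sigma\le c\}$ are compact because every orbit meets $\{1\le\eta_1/\eta_2\le\lambda^2\}$. Let $\zeta$ be a local embedding of $Y$ at $a$. On a small neighborhood of $a$, replace $\sigma$ by $\max(\sigma,|\zeta|^2-C)$, with $C$ so large that nothing changes near the boundary of this neighborhood. This gives the required exhaustion.

\subsection{Additive bundles and linear spaces}\label{sub:linear}

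This subsection is needed only for Theorem~\ref{thm:general}. A principal $(\C,+)$-bundle over $B$ is locally a product with $\C$, with fiber coordinates that differ on overlaps by holomorphic functions on the base. Such bundles are classified by $H^1(B,\OO_B)$.

A coherent sheaf $\mathcal F$ on a complex space $B$ has an associated \emph{linear space} $L\to B$ \cite[Chapter~1]{Fis}, which we give its reduced structure. The fiber over $b$ consists of the linear forms on $\mathcal F_b/\mathfrak m_b\mathcal F_b$. Sections of $\mathcal F$ define holomorphic functions on $L$ by evaluation. If $r$ sections generate $\mathcal F$ over an open set $U$, they embed $L|_U$ as a closed subspace of $U\times\C^r$. Where $\mathcal F$ is locally free, $L$ is the dual vector bundle.

\section{The main result}\label{sec:main}

We first solve a difference equation on $R$, and then read off the embedding from its solution. Throughout, functions on $Y^*$ are identified with $F$-invariant functions on $R$.

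Laurent expansions along $R$ were used by Zaffran \cite{Z01,Z08} to study holomorphic functions on these bundles. The principle behind the next proposition, that the monodromy permutes the nonconstant monomials freely, also underlies Freitag's computation of the cohomology of Hilbert modular cusps \cite{Fre}. The equations in Step~2 of Theorem~\ref{thm:main} are those of \cite{Pre}, written as a cross product. For their algebraic counterparts, see Brenner \cite{Bre} and Hedén \cite{Hed}. Our simplification lies in obtaining their coefficients directly.

\begin{proposition}\label{prop:h}
For every $f\in\OO(Y)$ with $f(a)=0$ there is $h\in\OO(R)$ such that $h\circ F=h-f$.
\end{proposition}

\begin{proof}
For $x=(u,v)$ and $m=(j,k)\in\Z^2$, write $x^m=u^jv^k$, and expand $f=\sum c_mx^m$ on $R$. We have $F(x)^m=x^{mA}$, where $mA=(j+k,\,j+2k)$. Thus the invariance of $f$ gives $c_{mA}=c_m$. The coefficient $c_0$ is the mean of $f$ on the torus $\{|u|=e^{-t},\,|v|=1\}$, where $\eta_1=\eta_2=t$. Letting $t\to+\infty$ gives $c_0=f(a)=0$. Define
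\begin{equation}\label{eq:h}
h=\sum_{m\ne0}\nu(m)\,c_mx^m,\qquad \nu(j,k)=\log_\lambda|j+k\omega|.
\end{equation}

To check convergence, let $n=|j|+|k|\ge1$. The numbers $j+k\omega$ and $j+k\omega'$ have modulus at most $2n$, and their product is the nonzero integer $j^2+jk-k^2$. Hence $1/(2n)\le|j+k\omega|\le2n$, and so $|\nu(m)|\le n/\log\lambda$. By comparison with the Laurent series of $u\,\partial f/\partial u$ and $v\,\partial f/\partial v$, the series \eqref{eq:h} converges normally on $R$.

Finally, $(j+k)+(j+2k)\omega=\lambda(j+k\omega)$, so $\nu(mA)=\nu(m)+1$. Therefore
\[
h\circ F=\sum_{m\ne0}\bigl(\nu(mA)-1\bigr)\,c_{mA}\,x^{mA}=h-f.\qedhere
\]
\end{proof}

\begin{theorem}[{Preda \cite[Theorem~3.2]{Pre}}]\label{thm:main}
There are a Stein space $X$ and a closed analytic subset $Z\subset X$ such that $\ECL$ is biholomorphic to $X\setminus Z$.
\end{theorem}

\begin{proof}
\textit{Step 1. We choose a holomorphic map $f=(f_1,f_2,f_3)\colon Y\to\C^3$ vanishing exactly at $a$.} We use (a) three times. Take $f_1$ nonconstant with $f_1(a)=0$. Pick a point other than $a$ on each irreducible component of the curve $\{f_1=0\}$. These points form a closed discrete set; take $f_2$ equal to $1$ on it and to $0$ at $a$. Then $\{f_1=f_2=0\}$ is closed and discrete. Take $f_3$ equal to $0$ at $a$ and to $1$ at its other points.

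\smallskip
\textit{Step 2. We define $X$.} Proposition~\ref{prop:h}, applied to each component, gives a holomorphic map $h\colon R\to\C^3$ with $h\circ F=h-f$. The complex bilinear cross product $g=f\times h$ is $F$-invariant, since $f\times f=0$. By (b), it extends to a holomorphic map $g\colon Y\to\C^3$. Put
\[
X=\{(y,T)\in Y\times\C^3: f(y)\times T=g(y)\},\qquad Z=X\cap(\{a\}\times\C^3).
\]
By (a), $X$ is Stein, and $Z$ is analytic in $X$.

\smallskip
\textit{Step 3. We identify $\ECL$ with $X\setminus Z$.} The expression $h(x)+zf(x)$ is unchanged by $(x,z)\mapsto(F(x),z+1)$. So there is a holomorphic map over $Y^*$,
\[
\Phi\colon\ECL\to Y^*\times\C^3,\qquad \Phi[x,z]=\bigl([x],\,h(x)+zf(x)\bigr).
\]
Over a point $[x]\in Y^*$, the equation of $X$ reads $f(x)\times(T-h(x))=0$. Since $f(x)\neq0$, it holds exactly when $T=h(x)+zf(x)$ for some $z\in\C$, and this $z$ is unique. Thus $\Phi$ is a bijection onto $X\setminus Z$. Its inverse is holomorphic: locally we lift $y\in Y^*$ holomorphically to $x\in R$, choose $i$ with $f_i(x)\ne0$, and have $z=(T_i-h_i(x))/f_i(x)$.
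\end{proof}

Preda deduces Theorem~\ref{thm:main} from a criterion for bundles that extend over a modification of the base. We did not need it, but it too has a short proof. The case below in which $B$ is a normal surface and $S$ is a point contains \cite[Theorem~3.1]{Pre}. We use the standard description of an affine line inside the dual of its space of affine functions; this is an analytic version of the forcing algebras in \cite{Bre}.

\begin{theorem}\label{thm:general}
Let $B$ be a Stein space, $S\subset B$ a closed analytic subset, and $\rho\colon\widetilde B\to B$ a proper holomorphic map which is biholomorphic over $B\setminus S$. Let $P\to B\setminus S$ be a principal $(\C,+)$-bundle whose class is the restriction of a class in $H^1(\widetilde B,\OO_{\widetilde B})$. Then there are a Stein space $X$ and a holomorphic map $\pi\colon X\to B$ with $P\cong X\setminus\pi^{-1}(S)$.
\end{theorem}

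\begin{proof}
By hypothesis, $P$ extends to a principal $(\C,+)$-bundle $\widetilde P\to\widetilde B$. Let $\mathcal A$ be the sheaf on $\widetilde B$ of holomorphic functions on $\widetilde P$ that are affine on each fiber. It is locally free with basis $\mathbf 1,s$, where $\mathbf 1$ is the constant function and $s$ is a local fiber coordinate. Proper direct images of coherent sheaves are coherent, by Grauert's theorem \cite[Chapter~10]{GRc}. So $\mathcal F=\rho_*\mathcal A$ has a linear space $L\to B$, as in Section~\ref{sub:linear}. Put
\[
X=\{\ell\in L:\ell(\mathbf 1)=1\},
\]
with projection $\pi\colon X\to B$. Over $B\setminus S$, send each point of $P$ to evaluation at that point. In the basis $\mathbf 1,s$ this map is $(b,s)\mapsto(b,1,s)$, so it is a biholomorphism onto $X\setminus\pi^{-1}(S)$.

It remains to see that $X$ is Stein. By Cartan's Theorem~A, each $b\in B$ has a neighborhood $U$ over which $\mathcal F$ is generated by finitely many global sections. These define functions $\tau_1,\dots,\tau_r\in\OO(X)$ such that $(\pi,\tau)\colon\pi^{-1}(U)\to U\times\C^r$ is a closed embedding. Together with $\OO(B)$, such functions separate the points of $X$ and give local coordinates. Now take a sequence in $X$ with no convergent subsequence. If its projection to $B$ has none either, a function from $\OO(B)$ is unbounded on it. Otherwise a subsequence of the projection converges to some $b$, and one of the corresponding $\tau_i$ is unbounded on the sequence. Hence $X$ is holomorphically convex, and so it is Stein.
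\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies to every $A\in SL_2(\Z)$ of trace greater than $2$. Take for $R$ the Reinhardt domain whose logarithmic image is an open quadrant bounded by the eigenlines of $A$. Then $R/\Z$ is again one of the punctured cusps of \cite[\S2]{Hir}. In \eqref{eq:h}, let $\lambda>1$ be the larger eigenvalue and $(1,\omega)^t$ a corresponding eigenvector. Since $\omega$ is a quadratic irrational, the norm of $j+k\omega$ for $(j,k)\neq0$ is a nonzero rational number with bounded denominator. Hence $\nu(j,k)=O(|j|+|k|)$, as before.
\end{remark}

\end{document}
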